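\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cF}{\mathcal F}

\title{Truncations to $L(1,\chi)$ and Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent For a primitive quadratic character $\chi$ the series $L(1,\chi)=\sum_n\chi(n)/n$ has a positive sum, but its truncations need not be positive. Indeed $\chi$ can agree on any initial segment with the Liouville function $\lambda$, and Haselgrove \cite{Ha}, settling a problem raised by Tur\'an, proved that there is a positive integer $N$ with
\begin{equation}\label{has}
\sum_{n\le N}\frac{\lambda(n)}{n}<0 .
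\end{equation}
(The least such $N$ is determined in \cite{BFM}.) Granville and Soundararajan \cite{GS} showed that long truncations can also be negative, but only slightly so. In this note we give a short real-variable proof of their theorem.

Write $\cF$ for the class of completely multiplicative functions with values in $[-1,1]$, and $\cF_0$, $\cF_1$ for the subclasses with values in $\{-1,0,1\}$ and $\{-1,1\}$ respectively. Let $\delta(x)$, $\delta_0(x)$ and $\delta_1(x)$ be the minima of $\sum_{n\le x}f(n)/n$ over these three classes, so that $\delta(x)\le\delta_0(x)\le\delta_1(x)$. Theorem 1 of \cite{GS} asserts that, for some $c>0$ and all large $x$,
\begin{equation}\label{gs}
\delta(x)\ge-\frac1{(\log\log x)^{3/5}}\qquad\text{and}\qquad \delta_1(x)\le-\frac{c}{\log x}.
\end{equation}

The lower bound is the hard part. Its proof in \cite{GS} starts from the non-negativity of $g(n)=\sum_{d\mid n}f(d)$, and draws on three substantial results: a Lipschitz estimate for mean values \cite{GS2}, Hildebrand's lower bound for sums of non-negative multiplicative functions \cite{Hi}, and the Hall--Tenenbaum form of Hal\'asz's theorem \cite{HT}. Kerr and Klurman \cite{KK} replaced $3/5$ by $1-\varepsilon$, with further input from additive combinatorics. Recently Klurman and Mangerel \cite{KM} obtained $\delta(x)\ge -C(\log x)^{2/\pi-1}$. They compare $\sum_{n\le x}f(n)/n$ with the mean of $g$ up to $e^{1-\gamma}x$, and estimate the difference by Hal\'asz's method, using Plancherel's theorem and bounds for Euler products.

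We shall prove the following, which contains \eqref{gs}.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all large $x$,
$$
-\frac{C}{(\log x)^{1/5}}\le\delta(x)\le\delta_0(x)\le\delta_1(x)\le-\frac{c}{\log x}.
$$
In particular, once $x$ is large, $\sum_{n\le x}f(n)/n\ge-(\log\log x)^{-3/5}$ for every $f\in\cF$.
\end{theorem}

The exponent $1/5$ is smaller than that of \cite{KM}; the gain is in the proof, which needs no mean value theorem for multiplicative functions, no sieve bound, no Fourier analysis and no Euler products. We quote only \eqref{has} and the prime number theorem, the latter in the standard forms $\pi(x)\sim x/\log x$ and
\begin{equation}\label{pnt}
\sum_{n\le x}\frac{\Lambda(n)}{n}=\log x-\gamma+O\Big(\frac1{(\log 2x)^2}\Big),\qquad
\sum_{n\le x}\frac{\lambda(n)}{n}\ll\frac1{(\log 2x)^2}\qquad(x\ge1)
\end{equation}
(see \cite[Chapter 6]{MV}). The lower bound uses just the first estimate in \eqref{pnt}.

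The construction in Section 2 and the use of $g\ge0$ are due to \cite{GS}. From \cite{KM} we take the plan of subtracting a suitably centred mean of $g$ and bounding the difference by its own average. Our mean is a Lambert series, as in the Tauberian theorem of Hardy and Littlewood \cite{HL}, and it needs no centring. The difference is then nearly orthogonal to one of its own translates, and Bessel's inequality for these two functions saves a factor $1/2$ in mean square. This step (Lemma \ref{half}) replaces all of the Hal\'asz theory. It is a relative of the inequality for real convolutions of mean zero, with the same factor $1/2$, in Wirsing's elementary proof of the prime number theorem \cite{Wi}.

\section{Producing negative truncations}

\noindent We follow \cite{GS}. Fix $N$ as in \eqref{has}, and call the sum there $-\eta$. For $x>(N+1)^2$ let $\mathcal P$ be the set of primes in $(x/(N+1),x/N]$, and define $f\in\cF_1$ by taking $f(p)=1$ on $\mathcal P$ and $f(p)=-1$ at the remaining primes. Each $p\in\mathcal P$ exceeds $\sqrt x$ and has $\lfloor x/p\rfloor=N$. So the integers $n\le x$ at which $f$ and $\lambda$ differ are the distinct products $p\ell$ with $p\in\mathcal P$ and $\ell\le N$, and for these $f(p\ell)-\lambda(p\ell)=2\lambda(\ell)$. Hence
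$$
\sum_{n\le x}\frac{f(n)}n=\sum_{n\le x}\frac{\lambda(n)}n-2\eta\sum_{p\in\mathcal P}\frac1p .
$$
The first sum on the right is $o(1/\log x)$ by \eqref{pnt}, and the second is at least $N|\mathcal P|/x\sim 1/((N+1)\log x)$. This gives the upper bound in Theorem \ref{main}, with $c=\eta/(N+1)$.

\begin{remark}
No proof of the upper bound can avoid \eqref{has}. Any $f\in\cF_1$ equals $r*\lambda$, where $r$ is multiplicative with $r(p^j)=f(p)^{j-1}(1+f(p))\ge0$ for $j\geq 1$. Thus $\sum_{n\le x}f(n)/n$ is a non-negative combination of the sums $\sum_{n\le x/d}\lambda(n)/n$, and if it is negative then so is one of them.
\end{remark}

\section{A lower bound for $\delta(x)$}

\noindent From now on $f\in\cF$, and all implied constants are absolute.

\begin{proposition}\label{lambert}
For $x\ge2$ we have
$$
\sum_{n\le x}\frac{f(n)}n=\frac1x\sum_{n=1}^\infty\frac{f(n)}{e^{n/x}-1}+O\Big(\frac1{(\log x)^{1/5}}\Big).
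$$
\end{proposition}

The function $g=1*f$ is multiplicative with $g(p^j)=1+f(p)+\dots+f(p)^j\ge0$, and so
$$
\sum_{n=1}^\infty\frac{f(n)}{e^{n/x}-1}=\sum_{n=1}^\infty g(n)e^{-n/x}\ge0 .
$$
The lower bound in Theorem \ref{main} therefore follows from Proposition \ref{lambert}.

For real $t$ put
$$
D(t)=\sum_{n=1}^\infty\frac{f(n)}n\,k(t-\log n),\qquad\text{where}\qquad
k(t)=\mathbf 1_{t\ge0}-\frac{y}{e^y-1},\quad y=e^{-t}.
$$
Then $D(\log x)$ is exactly the error term in Proposition \ref{lambert}. We need three simple facts about it.

\begin{lemma}\label{facts}
The real function $D$ has the following properties.
\begin{enumerate}
\item[(a)] $D(t)\ll\min(1,e^t)$, and $D$ has total variation $O(1)$ on every interval of length $1$.
\item[(b)] The integral of $D$ over any finite interval is $O(1)$.
\item[(c)] For all real $t$,
$$
tD(t)=\sum_{m=1}^\infty\frac{\Lambda(m)f(m)}m\,D(t-\log m)+O(1).
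$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $k$ is smooth apart from a jump at $0$, and it has the continuous primitive
$$
K(t)=\max(t,0)+\log(1-e^{-y}).
$$
Taylor expansion for $y\le1$, and the decay of $e^{-y}$ for $y>1$, show that $K(t)$, $k(t)$ and (for $t\neq0$) $k'(t)$ are all $O(e^{-|t|})$. Also, the integers with $\log n$ in a given interval of length $1$ have $\sum1/n\ll1$, so that
\begin{equation}\label{weights}
\sum_{n=1}^\infty\frac{e^{-|t-\log n|/2}}{n}\ll1\qquad\text{for all real }t.
\end{equation}

Both the size and the variation of $k(\,\cdot-\log n)$ on $[t,t+1]$ are $O(e^{-|t-\log n|})$. With \eqref{weights} this gives (a), once we note that $D(t)\ll e^t\sum_n n^{-2}$ for $t\le0$. Integrating term by term, $D$ has the primitive $\sum_n f(n)K(t-\log n)/n$, which is bounded by \eqref{weights}. This is (b). Finally, $\log n=\sum_{m\mid n}\Lambda(m)$ and $f$ is completely multiplicative, so the sum in (c) equals $\sum_n f(n)(\log n)k(t-\log n)/n$. This differs from $tD(t)$ by
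$$
\sum_{n=1}^\infty\frac{f(n)}n\,(t-\log n)\,k(t-\log n),
$$
which is $O(1)$, again by \eqref{weights}.
\end{proof}

\section{Proof of Proposition \ref{lambert}}

\noindent Set $I(u)=\int_0^uD(v)^2\,dv$. Part (c) of Lemma \ref{facts} and the Cauchy--Schwarz inequality bound $D(u)^2$ by about $I(u)/u$, which gives no decay. The key point is that the same bound holds for a sum of two squares.

\begin{lemma}\label{half}
For every $u\ge4$ there is an $h\in(0,\sqrt u)$ such that
$$
D(t)^2+D(t-h)^2\le\frac{I(u)}u+O\Big(\frac1{\sqrt u}\Big)\qquad\text{for all }t\in[u-h,u].
$$
\end{lemma}

\begin{proof}
The function $R(h)=\int_0^uD(v)D(v-h)\,dv$ is real and continuous, and by (a) and (b)
$$
\int_0^{\sqrt u}R(h)\,dh=\int_0^uD(v)\int_{v-\sqrt u}^{v}D(w)\,dw\,dv\ll u .
$$
By the mean value theorem there is an $h\in(0,\sqrt u)$ with $|R(h)|\ll\sqrt u$. Fix this $h$, and let $t\in[u-h,u]$. Choose a real unit vector $(a,b)$ of which $(D(t),D(t-h))$ is a multiple, and put
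$$
E(v)=aD(v)+bD(v-h),\qquad\text{so that}\qquad E(t)^2=D(t)^2+D(t-h)^2 .
$$
Since $D$ is bounded, $\int_0^uD(v-h)^2\,dv=I(u)+O(h)$, and therefore
\begin{equation}\label{norm}
\int_0^uE(v)^2\,dv=I(u)+2abR(h)+O(h)=I(u)+O(\sqrt u).
\end{equation}

Now apply (c) at $t$ and at $t-h$. Both points are $u+O(\sqrt u)$, and $|f(m)|\le1$, so
$$
u|E(t)|\le\sum_{m=1}^\infty\frac{\Lambda(m)}m\,|E(t-\log m)|+O(\sqrt u).
$$
The function $|E|$ inherits the properties (a) from $D$. Thus the terms with $m>e^t$ contribute $\ll e^t\sum_{m>e^t}\Lambda(m)/m^2\ll1$. For the other terms, \eqref{pnt} shows that the sum of $\Lambda(m)/m$ over $\log m\in J$ is $|J|+O((1+j)^{-2})$, for every interval $J\subset[j,j+1]$ with $j\ge0$. As $|E|$ has bounded size and variation on unit intervals, partial summation on each $[j,j+1)\cap[0,t]$ replaces the sum by an integral with error $O((1+j)^{-2})$. These errors add up to $O(1)$, and we obtain
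$$
u|E(t)|\le\int_0^t|E(v)|\,dv+O(\sqrt u)\le\int_0^u|E(v)|\,dv+O(\sqrt u).
$$
The last integral is $O(u)$. Squaring, and using Cauchy--Schwarz and \eqref{norm}, we find that $u^2E(t)^2\le uI(u)+O(u^{3/2})$, as required.
\end{proof}

We can now bound $I$. Given $U\ge4$, let $u$ be a point of $(0,U]$ at which $I(u)/u^{3/5}$ is largest; such a point exists since $I$ is continuous and $I(u)\ll u$. We claim that this maximum is $O(1)$, which is clear if $u<4$. If $u\ge4$, take $h$ from Lemma \ref{half}, and note that $u-2h>0$. By the choice of $u$,
$$
I(u-2h)\le I(u)\Big(1-\frac{2h}u\Big)^{3/5}\le I(u)\Big(1-\frac{6h}{5u}\Big).
$$
Combining this with Lemma \ref{half} gives
$$
\frac65\cdot\frac{hI(u)}u\le I(u)-I(u-2h)=\int_{u-h}^u\big(D(t)^2+D(t-h)^2\big)\,dt\le\frac{hI(u)}u+O\Big(\frac h{\sqrt u}\Big).
$$
Hence $I(u)\ll\sqrt u$, and the claim follows.

Thus $I(U)\ll U^{3/5}$ for all $U\ge4$. Lemma \ref{half}, applied with $t=u=U$, now yields $D(U)^2\ll U^{-2/5}$. Taking $U=\log x$ proves Proposition \ref{lambert} for $x\ge e^4$, and for smaller $x$ it follows from (a). The proof of Theorem \ref{main} is complete. \qed

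\begin{remark}
Any exponent in $(1/2,1)$ may be used in place of $3/5$ in the last argument. So the exponent $1/5$ in Proposition \ref{lambert} and Theorem \ref{main} may be replaced by any number less than $1/4$, with constants depending on that number.
\end{remark}

\end{document}
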